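\documentclass{amsart}
\usepackage[margin=110pt]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{palatino}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\title{Arithmetic Jet Algebras and Cofree Prolongation Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip 15pt

\begin{abstract}
We give a short proof of the theorem of Bertapelle, Previato and Saha that, over an arbitrary prolongation sequence, Buium's $\pi$-jet algebra functor is left adjoint to the functor of truncated $\pi$-typical Witt vectors. A closed formula for the $\pi$-derivation on Witt vectors shows that the rings $W_n(B),\dots,W_0(B)$ form a cofree prolongation sequence, and the adjunction follows with no change of variables in the jet algebras. Joyal's theorem, an input of the original proof, becomes a corollary.
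\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the adjunction that links the two constructions of arithmetic jet spaces. Buium \cite{bui95}, \cite{bui00} obtains the jet spaces of $X$ by applying a $p$-derivation repeatedly to the equations of $X$. Borger \cite{bor11b} defines them through the points of $X$ with values in rings of Witt vectors. Bertapelle, Previato and Saha \cite{BPS} compared the two over an arbitrary prolongation sequence. We give a simpler proof of their main theorem, in the same generality.

We begin with the notation. Throughout, $\cO$ is a Dedekind domain of any characteristic, and $\pi$ generates a non-zero prime ideal of $\cO$ whose residue field is finite with $q$ elements. We write $W_n(B)$ for the ring of $\pi$-typical Witt vectors $(x_0,\dots,x_n)$ with entries in an $\cO$-algebra $B$. We fix a prolongation sequence $R_*$ and denote by $J_nA$ the $n$-th $\pi$-jet algebra of an $R_0$-algebra $A$. All definitions are given in Section \ref{s.main}. The result in question, \cite[Theorem 2.21]{BPS}, is the natural bijection
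\[
\Hom_{R_0}(A,W_n(B))\simeq \Hom_{R_n}(J_nA,B)
\]
for all $R_0$-algebras $A$ and all $R_n$-algebras $B$; see Theorem \ref{t.adj}. No flatness, finiteness or completeness is assumed.

The proof in \cite{BPS} starts from Joyal's theorem that Witt vectors are the cofree ring with a $\pi$-derivation \cite{joyal}, \cite[\S 1]{bor11a}. It then finds a recursion for the polynomials that express the Witt coordinates in the Buium--Joyal coordinates, and checks by a valuation estimate that the coefficients are integral. The recursion shows that this change of variables is triangular, and both the generators and the relations of $J_nA$ are rewritten accordingly. One can instead define Witt vectors in the Buium--Joyal coordinates, as Borger and Gurney do for $\cO=\mathbb Z$ in \cite[\S\S 1.2--1.3]{BG}. Their universal property is then formal, but the work moves to the comparison with Witt's ring, for which \cite{BG} refers to Lazard \cite[p.~215]{laz}.

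We keep Witt's definition and need neither Joyal's theorem, nor the change of variables, nor the congruences modulo higher powers of $\pi$ known as Dwork's lemma. The only arithmetic input is that $\pi^2$ divides $(X+\pi Y)^q-X^q$. This lets us write the $\pi$-derivation of a Witt vector as
\[
\Delta(x_0,\dots,x_{m+1})=(x_1,\dots,x_{m+1})-E(x_0,\dots,x_m)
\]
with an explicit map $E$. Prescribing the truncation of $x$ together with $\Delta x$ thus amounts to prescribing two overlapping strings of entries of $x$ (Lemma \ref{l.key}). It follows that
\[
W_n(B)\to W_{n-1}(B)\to\dots\to W_0(B)=B\to 0\to 0\to\cdots
\]
is the cofree prolongation sequence on $B$ placed in degree $n$ (Proposition \ref{p.cofree}). Since $J_*A$ is the free one on $A$ placed in degree $0$, each side of the adjunction is the set of morphisms from $J_*A$ to this sequence.

Several ingredients have earlier sources. The description of prolongations by means of $W_1$ and the freeness of $J_*A$ are due to Buium \cite[1.2]{bui95}, \cite[Proposition 1.1]{bui00}. The map $E$ makes explicit the standard congruence $x^q\equiv[x_0^q]$ modulo $\pi$, recalled in \cite[Remark 2.7]{BPS}. Our formula for $\Delta$ extends the known identity $\delta(Vy)=y-p^{p-2}V(y^p)$, which underlies Magidson's $\delta$-Cartier rings \cite{mag}. In Buium--Joyal coordinates, the description of $W_{m+1}\to W_1\circ W_m$ by overlapping strings appears in \cite[\S 1.3]{BG}. Building a cofree object by successive fiber products is a general categorical device; see \cite{AHKN} for its use with Witt vectors of derived rings. Our contribution is to read off this fiber product directly in Witt's coordinates and to derive the relative adjunction from it.

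In the last section we deduce the comparison of affine jet spaces and Joyal's theorem. We also show that the ring structure of $W_n(B)$, the one fact taken for granted in Section \ref{s.main}, can itself be obtained from the proof of Lemma \ref{l.key}.

\section{Prolongation sequences and Witt vectors}\label{s.main}

Algebras are commutative unital $\cO$-algebras, the zero ring included, and their morphisms are $\cO$-linear.

\subsection{$\pi$-derivations}
A \emph{prolongation} $(u,\delta)\colon C\to D$ consists of a morphism of algebras $u\colon C\to D$ and a map of sets $\delta\colon C\to D$, called a \emph{$\pi$-derivation}, such that
\begin{equation}\label{e.der}
\begin{aligned}
\delta(x+y)&=\delta x+\delta y+C_\pi(ux,uy),\\
\delta(xy)&=(ux)^q\,\delta y+(uy)^q\,\delta x+\pi\,\delta x\,\delta y,\\
\delta(\lambda)&=(\lambda-\lambda^q)/\pi
\end{aligned}
\end{equation}
for $x,y\in C$ and $\lambda\in\cO$. Here $C_\pi=(X^q+Y^q-(X+Y)^q)/\pi\in\cO[X,Y]$. Once multiplied by $\pi$, these identities say that the map
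\[
\phi\colon C\to D,\qquad \phi(x)=(ux)^q+\pi\,\delta x,
\]
is a morphism. Hence, if $D$ has no $\pi$-torsion, $(u,\delta)$ is a prolongation as soon as $u$ and $\phi$ are morphisms.

A \emph{prolongation sequence} $C_*$ is a chain of prolongations $C_0\to C_1\to\cdots$, all written $(u,\delta)$, with $u\delta=\delta u$. A morphism $g_*\colon C_*\to D_*$ is a family of morphisms $g_i\colon C_i\to D_i$ commuting with $u$ and $\delta$. The last identity in \eqref{e.der} means that all our sequences lie over the constant sequence $\cO_*$, as is assumed in \cite{BPS}. The sequences equipped with a morphism from $R_*$ form a category $\cC_{R_*}$.

\subsection{$\pi$-typical Witt vectors}\label{s.witt}
For an algebra $B$ and $m\geq0$, the algebra $W_m(B)$ is the set $B^{m+1}$ with the unique algebra structure, functorial in $B$, for which the \emph{ghost components}
\[
w_i\colon W_m(B)\to B,\qquad w_i(x)=x_0^{q^i}+\pi x_1^{q^{i-1}}+\dots+\pi^ix_i\qquad(0\leq i\leq m)
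\]
are morphisms; see \cite[\S 3]{bor11a}, or \S\ref{s.exist} below. For $m<0$ we let $W_m(B)$ be the zero ring, whose only element we view as the empty vector.

If $B$ has no $\pi$-torsion, the ghost components embed $W_m(B)$ in the product ring $B^{m+1}$, so $W_m(B)$ has no $\pi$-torsion either. Every algebra is a quotient of a polynomial algebra over $\cO$. Therefore identities between functorial operations on Witt vectors need only be checked when $B$ has no $\pi$-torsion, and then on ghost components. For instance, the operations of $W_1(B)$ are
\begin{equation}\label{e.w1}
\begin{aligned}
(a,b)+(a',b')&=(a+a',\ b+b'+C_\pi(a,a')),\\
(a,b)\cdot(a',b')&=(aa',\ a^qb'+(a')^qb+\pi bb'),
\end{aligned}
\end{equation}
and $\lambda\in\cO$ maps to $(\lambda,(\lambda-\lambda^q)/\pi)$. Comparing with \eqref{e.der}, we see that \emph{a prolongation $C\to D$ is the same thing as a morphism $C\to W_1(D)$}, namely $c\mapsto(uc,\delta c)$.

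\subsection{Operations on Witt vectors}
Let $T,S\colon W_m(B)\to W_{m-1}(B)$ be the maps that delete the last and the first entry, respectively. They commute. The truncation $T$ is a morphism because $w_iT=w_i$, whereas $S$ is only a map of sets. Let $V\colon W_{m-1}(B)\to W_m(B)$ insert $0$ as first entry, and put $[b]=(b,0,\dots,0)$. For $1\leq i\leq m$ the definition of $w_i$ gives
\begin{equation}\label{e.ghost}
w_i(x)=x_0^{q^i}+\pi w_{i-1}(Sx),\qquad w_i(Vy)=\pi w_{i-1}(y).
\end{equation}

Since $\pi$ divides $q$ in $\cO$, the polynomial
\[
H(X,Y)=\frac{(X+\pi Y)^q-X^q}{\pi^2}
\]
has coefficients in $\cO$, so it can be evaluated in the algebra $W_{m-1}(B)$. For $m\geq 0$ we define functorial maps
\begin{equation}\label{e.def}
\begin{aligned}
E&\colon W_m(B)\to W_m(B),&\qquad Ea&=V\big(H([a_0^q],Sa)\big),\\
\Delta&\colon W_{m+1}(B)\to W_m(B),&\qquad \Delta x&=Sx-ETx.
\end{aligned}
\end{equation}
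For $m<0$ both are the zero map.

\begin{lemma}\label{l.key}
Let $B$ be an algebra and $m\geq0$.
\begin{itemize}
\item[i)] The pair $(T,\Delta)\colon W_{m+1}(B)\to W_m(B)$ is a prolongation, and $T\Delta=\Delta T$.
\item[ii)] The corresponding morphism $W_{m+1}(B)\to W_1(W_m(B))$ is injective, and its image is the set of pairs $(a,b)$ with $\Delta a=Tb$.
\end{itemize}
\end{lemma}
\begin{proof}
For $a\in W_m(B)$ and $0\leq i\leq m$ we have
\[
\pi w_i(Ea)=w_i(a)^q-a_0^{q^{i+1}}.
\]
Indeed, both sides vanish for $i=0$, and for $i\geq1$ both equal $\pi^2H(a_0^{q^i},w_{i-1}(Sa))$ by \eqref{e.ghost}. This shows that $TE=ET$, first when $B$ has no $\pi$-torsion and hence for all $B$. Consequently $T\Delta=\Delta T$. Now take $a=Tx$ and subtract the displayed identity from $\pi w_i(Sx)=w_{i+1}(x)-x_0^{q^{i+1}}$. We get $\pi w_i(\Delta x)=w_{i+1}(x)-w_i(x)^q$, that is,
\begin{equation}\label{e.frob}
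w_i(\phi x)=w_{i+1}(x),\qquad\text{where }\phi x=(Tx)^q+\pi\Delta x.
\end{equation}
If $B$ has no $\pi$-torsion, it follows that $\phi$ is a morphism, so $(T,\Delta)$ satisfies the identities \eqref{e.der}. They then hold for all $B$, which proves i).

By i), every pair in the image satisfies $\Delta a=Tb$. Conversely, let $(a,b)$ be such a pair and put $y=b+Ea$. The equations $Tx=a$, $\Delta x=b$ are equivalent to
\[
Tx=a,\qquad Sx=y.
\]
The two strings agree on their overlap, because $Ty=\Delta a+ETa=Sa$. Hence there is exactly one solution, $x=(a_0,y_0,\dots,y_m)$.
\end{proof}

Fix $n\geq0$. By Lemma \ref{l.key} i), the algebras $W_{n-i}(B)$, $i\geq0$, with the maps $(T,\Delta)$ form a prolongation sequence $W_{n-*}(B)$, functorial in $B$. It has $W_n(B)$ in degree $0$, the algebra $B$ in degree $n$, and the zero ring in higher degrees.

\begin{proposition}\label{p.cofree}
Let $C_*$ be a prolongation sequence. Every morphism of algebras $g_n\colon C_n\to B$ extends uniquely to a morphism $g_*\colon C_*\to W_{n-*}(B)$.
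\end{proposition}
\begin{proof}
We look for morphisms $g_i\colon C_i\to W_{n-i}(B)$ such that
\begin{equation}\label{e.step}
Tg_i=g_{i+1}u,\qquad \Delta g_i=g_{i+1}\delta.
\end{equation}
Necessarily $g_i=0$ for $i>n$, and \eqref{e.step} holds trivially for $i\geq n$. Let $i<n$ and suppose, by descending induction, that the $g_j$ with $j>i$ have been found. The composite morphism
\[
C_i\to W_1(C_{i+1})\to W_1(W_{n-i-1}(B)),\qquad c\mapsto(g_{i+1}uc,\ g_{i+1}\delta c),
\]
satisfies
\[
\Delta g_{i+1}u=g_{i+2}\delta u=g_{i+2}u\delta=Tg_{i+1}\delta .
\]
By Lemma \ref{l.key} ii) it factors uniquely through $W_{n-i}(B)$. In other words, exactly one morphism $g_i$ satisfies \eqref{e.step}.
\end{proof}

Let $e_*\colon C_*\to W_{n-*}(C_n)$ be the extension of $\id_{C_n}$, and write
$\exp_{\delta,n}=e_0\colon C_0\to W_n(C_n)$. By uniqueness, any $g_*$ as in the proposition equals $W_{n-*}(g_n)\circ e_*$. In particular
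\begin{equation}\label{e.exp}
g_0=W_n(g_n)\circ\exp_{\delta,n}.
\end{equation}
If $B$ is an $R_n$-algebra, its structure map $\rho_n$ extends to $\rho_*\colon R_*\to W_{n-*}(B)$. Thus $W_{n-*}(B)$ is an object of $\cC_{R_*}$, and $W_n(B)$ is an $R_0$-algebra through $\rho_0=W_n(\rho_n)\circ\exp_{\delta,n}$. This is the structure used in \cite{BPS}; see Remark \ref{r.same}.

\subsection{$\pi$-jet algebras}
We recall Buium's construction, with proofs. Write an $R_0$-algebra as $A=R_0[\bx]/(\mathbf f)$, where the families of variables $\bx$ and of polynomials $\mathbf f$ may be infinite. Put $Q_m=R_m[\bx^{(0)},\dots,\bx^{(m)}]$ with $\bx^{(0)}=\bx$. Define a prolongation $Q_m\to Q_{m+1}$ by the morphism $Q_m\to W_1(Q_{m+1})$ that extends $R_m\to W_1(R_{m+1})$ and sends each variable $x^{(i)}$ to $(x^{(i)},x^{(i+1)})$. Then $u\delta=\delta u$, because the morphisms $(uu,u\delta)$ and $(uu,\delta u)$ from $Q_m$ to $W_1(Q_{m+2})$ agree on $R_m$ and on the variables. The \emph{$\pi$-jet algebras} of $A$ are
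\[
J_mA=Q_m/(u^{m-i}\delta^i\mathbf f:\ 0\leq i\leq m).
\]
The morphism $Q_m\to W_1(J_{m+1}A)$ kills the listed generators, so $J_*A$ is an object of $\cC_{R_*}$, with $J_0A=A$.

\begin{proposition}[Buium]\label{p.free}
Let $D_*$ be an object of $\cC_{R_*}$. Every morphism of $R_0$-algebras $g_0\colon A\to D_0$ extends uniquely to a morphism $g_*\colon J_*A\to D_*$ in $\cC_{R_*}$.
\end{proposition}
\begin{proof}
We are forced to set $g_m(x^{(i)})=u^{m-i}\delta^ig_0(x)$, and this defines morphisms of $R_m$-algebras $g_m\colon Q_m\to D_m$. They commute with $u$ and $\delta$, because the morphisms $(g_{m+1}u,g_{m+1}\delta)$ and $(ug_m,\delta g_m)$ from $Q_m$ to $W_1(D_{m+1})$ agree on $R_m$ and on the variables. Hence $g_m(u^{m-i}\delta^if)=u^{m-i}\delta^i(0)=0$ for $f$ in $\mathbf f$, and $g_m$ factors through $J_mA$.
\end{proof}

In particular $J_*A$ is functorial in $A$ and independent of the presentation. The main theorem now follows by combining the two universal properties.

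\begin{theorem}\label{t.adj}
For every $R_0$-algebra $A$ and every $R_n$-algebra $B$, the map
\[
\Hom_{R_n}(J_nA,B)\to\Hom_{R_0}(A,W_n(B)),\qquad h\mapsto W_n(h)\circ\exp_{\delta,n},
\]
is a bijection, natural in $A$ and $B$. Thus $J_n$ is left adjoint to $W_n$.
\end{theorem}
\begin{proof}
Taking components in degrees $n$ and $0$ gives natural maps
\[
\Hom_{R_n}(J_nA,B)\longleftarrow\Hom_{\cC_{R_*}}(J_*A,W_{n-*}(B))\longrightarrow\Hom_{R_0}(A,W_n(B)).
\]
The right one is bijective by Proposition \ref{p.free}. By Proposition \ref{p.cofree}, a morphism of $R_n$-algebras $h\colon J_nA\to B$ has a unique extension $J_*A\to W_{n-*}(B)$. The composite of this extension with $R_*\to J_*A$ agrees with $\rho_*$ in degree $n$, so it equals $\rho_*$ by the same proposition. Hence the left map is bijective too. The formula for the resulting bijection is \eqref{e.exp}.
\end{proof}

\begin{remark}\label{r.same}
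We check that $\exp_{\delta,n}$ is the map of \cite[Proposition 2.11]{BPS}, so that both the $R_0$-algebra $W_n(B)$ and the bijection above are the ones considered there. Let $U_*$ be the jet sequence of $\cO[t]$ over $\cO_*$, so that $U_m=\cO[t,\dots,t^{(m)}]$. The map in \cite{BPS} sends $c\in C_0$ to the value at $t^{(j)}=u^{n-j}\delta^jc$ of the unique vector $P\in W_n(U_n)$ with ghost components $t,\phi t,\dots,\phi^nt$.

By \eqref{e.frob} we have $w_i=T^{n-i}\phi^i$ on $W_n(U_n)$. Since $e_*\colon U_*\to W_{n-*}(U_n)$ is a morphism with $e_n=\id$, it follows that $w_i(e_0t)=u^{n-i}\phi^it$. Thus $\exp_{\delta,n}(t)=P$. For any $C_*$ and $c\in C_0$, Proposition \ref{p.free} gives $h_*\colon U_*\to C_*$ with $h_0(t)=c$ and $h_n(t^{(j)})=u^{n-j}\delta^jc$. Applying \eqref{e.exp} to the composite $U_*\to C_*\to W_{n-*}(C_n)$ yields $\exp_{\delta,n}(c)=W_n(h_n)(P)$, as claimed.
\end{remark}

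\section{Jet spaces and the classical theorems}
This section collects some consequences of the preceding arguments.

\subsection{Affine jet spaces}
The algebraic jet space $J^nX$ of an $R_0$-scheme $X$ is the functor $B\mapsto X(W_n(B))$ on $R_n$-algebras \cite[\S 10.3]{bor11b}, \cite[\S 3.2]{BPS}. In geometric terms, Theorem \ref{t.adj} is the comparison \cite[Corollary 3.5]{BPS}.

\begin{corollary}
If $X=\Spec A$, then $J^nX$ is represented by Buium's jet space $\Spec J_nA$.
\end{corollary}

\subsection{Joyal's theorem}
By Lemma \ref{l.key} i), the maps $\Delta$ induce a $\pi$-derivation of the algebra $W(B)=\varprojlim W_m(B)$, the limit being taken along $T$.

\begin{corollary}[{\cite{joyal}, \cite[\S 1]{bor11a}}]
Let $(\id,\delta)\colon C\to C$ be a prolongation. Every morphism $h_0\colon C\to B$ lifts uniquely to a morphism $h\colon C\to W(B)$ with $\Delta h=h\delta$.
\end{corollary}
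\begin{proof}
Such a lift is a family of morphisms $h_m\colon C\to W_m(B)$ with $Th_{m+1}=h_m$ and $\Delta h_{m+1}=h_m\delta$. For each $n$, Proposition \ref{p.cofree} applied to the constant sequence $C_i=C$ gives exactly one choice of $h_1,\dots,h_n$. By uniqueness these choices are compatible as $n$ grows.
\end{proof}

\subsection{The ring structure of Witt vectors}\label{s.exist}
The statement of Theorem \ref{t.adj} presupposes Witt's theorem that the algebras $W_m(B)$ exist. We show finally that this also follows from our argument. Uniqueness of the structure is clear from the reduction in \S\ref{s.witt}. We have $W_0(B)=B$, and the same reduction shows that \eqref{e.w1} defines the algebra $W_1(B)$.

Suppose that $W_0,\dots,W_m$ have been constructed, with $m\geq1$, so that Lemma \ref{l.key} holds for $W_m(B)\to W_{m-1}(B)$. The definition \eqref{e.def} does not use an algebra structure on the set $W_{m+1}(B)$. Neither do the proofs of $T\Delta=\Delta T$, of \eqref{e.frob} and of the bijection in Lemma \ref{l.key} ii). So $(T,\Delta)$ identifies this set with the equalizer of the two morphisms
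\[
W_1(W_m(B))\rightrightarrows W_1(W_{m-1}(B)),\qquad (a,b)\mapsto(Ta,\Delta a),\quad (a,b)\mapsto(Ta,Tb).
\]
The equalizer is a subalgebra. Hence $W_{m+1}(B)$ acquires a functorial algebra structure for which $T$ and $\phi$ are morphisms. Its ghost components are $w_iT$ for $i\leq m$ and, by \eqref{e.frob}, $w_{m+1}=w_m\phi$. They are therefore morphisms, which completes the induction.

\end{document}
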